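\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Up}{\mathcal{U}_{\mathrm{prin}}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\hy}{\hat{y}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{Thm}{Theorem}[section]
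\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{corollary}[Thm]{Corollary}
\newtheorem{Qu}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{example}[Thm]{Example}
\newtheorem*{Not}{Notation}
\numberwithin{equation}{section}

\title[Singularities of cluster algebras with a reddening sequence]{Classification of singularities of cluster algebras with a reddening sequence: complete intersections and low codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complete intersection singularities, and all singularities up to codimension three, of complex cluster algebras with a reddening sequence and arbitrary invertible coefficients. No acyclicity is assumed. We work with the algebra spanned by the theta functions, which is the cluster algebra if $\cA=\cU$ and the upper cluster algebra in the case of full rank. Its complete intersection singularities are exactly the normal zero fibers of moment maps of linear torus actions. In particular, its only hypersurface singularities are cylinders over odd-dimensional nodes. Rational double points never occur, but each of them is the torus quotient of the variety attached to an explicit quiver.
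\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra \cite{FZ02} is given by a recursion that produces its generators, usually infinitely many, and it comes without a presentation. This makes its singularities hard to access. Benito, Faber, Mourtada, and Schober \cite{BFMS23} began to classify them, motivated by the fact that the same Dynkin diagrams describe cluster algebras of finite type and rational double points. Their work raises the following problems.

\begin{Qu}\label{Q1}
Which singularities occur on spectra of cluster algebras, and how are they resolved?
\end{Qu}

\begin{Qu}\label{Q2}
How are these singularities related to the rational double points?
\end{Qu}

The known answers rely on acyclic seeds. Muller \cite{Mul13} showed that locally acyclic cluster algebras are normal local complete intersections, and that in characteristic zero they are regular if the exchange matrix has full rank. By \cite{BMRS15} their singularities are canonical. Explicit classifications were obtained for finite type \cite{BFMS23,BFMS25} and for star shaped quivers \cite{BFMS23,FS26}, by eliminating variables from the exchange relations. Over $\CC$ these lists contain only nodes and intersections of cylinders over nodes, and no link with the rational double points was found.

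In this paper we only assume that there is a \emph{reddening sequence}. This condition holds for acyclic seeds, and for many of the cluster algebras arising in Lie theory and higher Teichm\"uller theory, see \cite{DK19}. It guarantees finite generation of the upper cluster algebra with principal coefficients \cite{GHKK18}, but it provides neither equations nor a cover by acyclic charts.

\begin{Not}
We work over $\CC$. Let $\tB$ be an $(n+m)\times n$ extended exchange matrix with principal part $B=(b_{ij})$, where $d_ib_{ij}=-d_jb_{ji}$ for positive integers $d_i$. \emph{We assume throughout that $B$ has a reddening sequence and no zero column.} Frozen variables are inverted.

Let $\cA\subseteq\cU$ be the cluster algebra and the upper cluster algebra of $\tB$. Let $\Up$ be the upper cluster algebra of $B$ with principal coefficients, and let $\cM$ be its specialization to the coefficients of $\tB$. This is the middle cluster algebra of \cite{GHKK18}, which is spanned by the theta functions. We set
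\[
X:=\Spec(\Up),\qquad Y:=\Spec(\cM).
\]
One has $\cA\subseteq\cM\subseteq\cU$, and $\cM=\cU$ if $\tB$ has full rank (Corollary~\ref{C:Y}). So our results describe $\Spec(\cA)$ whenever $\cA=\cU$, and $\Spec(\cU)$ whenever $\tB$ has full rank.

Every $\theta\in\ker\tB$ defines a grading with $\deg x_i=d_i\theta_i$ and with the frozen variables in degree zero. These gradings give an action on $Y$ of a torus $T(\tB)$ of dimension $n-\rank\tB$.
\end{Not}

The local models are the following. Let $\alpha=(\alpha_1,\dots,\alpha_N)$ be a list of non-zero vectors in $\ZZ^r$ which span $\QQ^r$, and put
\[
Z(\alpha):=\Big\{(p,q)\in\CC^N\times\CC^N \ \Big|\ \sum_{j=1}^N p_jq_j\,\alpha_j=0\Big\}.
\]
This is a complete intersection of $r$ quadrics, familiar from the construction of hypertoric varieties \cite{HS02}. We call $\alpha$ \emph{admissible} if each $\alpha_j$ lies in the $\QQ$-span of the other entries. The empty list is admissible and gives a point. A \emph{cylinder} over $Z$ is a product $\CC^\ell\times Z$. Isomorphisms of germs are analytic.

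\begin{MainThm}\label{Thm:A}
For a closed point $o\in Y$ the following are equivalent.
\begin{enumerate}
\item[(a)] $Y$ is a local complete intersection at $o$.
\item[(b)] $X$ is smooth at the image of $o$.
\item[(c)] $(Y,o)$ is isomorphic to a cylinder over $(Z(\alpha),0)$ for an admissible list $\alpha$.
\end{enumerate}
In this case, let $H$ be the identity component of the stabilizer of $o$ in $T(\tB)$. Then one can take $r=\dim H$, and for $\pm\alpha_1,\dots,\pm\alpha_N$ the non-zero weights of $H$ on the Zariski tangent space at $o$. Conversely, every admissible list occurs for a quiver with trivial coefficients.

In particular, the hypersurface singularities that occur are exactly the cylinders over
\[
p_1q_1+\dots+p_Nq_N=0,\qquad N\geq2.
\]
\end{MainThm}

Thus the pattern found in \cite{BFMS23} is not a feature of finite type, or of acyclicity. Among Arnold's simple singularities only $A_1$ can appear, and only in odd dimension at least three. The classification also gives a resolution.

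\begin{MainCor}\label{Cor:B}
The local complete intersection locus of $Y$ is resolved by at most $n-\rank\tB$ blowups in smooth centers. At each step the center is the locus of maximal embedding dimension.
\end{MainCor}

Our second theorem shows that Theorem~\ref{Thm:A} accounts for all singularities up to codimension three.

\begin{MainThm}\label{Thm:C}
The variety $Y$ is normal and Gorenstein, and the following hold.
\begin{enumerate}
\item $Y$ is regular in codimension two. Hence no germ of $Y$ is a cylinder over a rational double point.
\item The locus where $Y$ is not a local complete intersection has codimension at least four. This bound is sharp.
\item At a general point of a component of $\Sing(Y)$ of codimension three, $Y$ is a cylinder over $p_1q_1+p_2q_2=0$.
\item If $\tB$ has full rank, then $Y=\Spec(\cU)$ has terminal singularities, is regular in codimension three, and is regular wherever it is a local complete intersection.
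\end{enumerate}
\end{MainThm}

The rational double points do appear after dividing by the gradings, and this answers Question~\ref{Q2}. Let $\cK_{n_1,n_2,n_3}$ be the quiver whose vertices form three classes of sizes $n_1,n_2,n_3$, with one arrow from each vertex of class $i$ to each vertex of class $i+1$ (indices modulo $3$). Let $T_0$ be the group of rescalings of the cluster variables which preserve the exchange relations and fix the coefficients.

\begin{MainThm}\label{Thm:D}
Let $1\le n_1\leq n_2\leq n_3$ with $\frac1{n_1}+\frac1{n_2}+\frac1{n_3}>1$. Then $\cK_{n_1,n_2,n_3}$ has a reddening sequence. For trivial coefficients, the surface $Y\git T_0$ has exactly one singular point. It is the rational double point whose Dynkin diagram consists of a central vertex and arms with $n_1-1$, $n_2-1$, $n_3-1$ vertices. The variety $Y$ is a local complete intersection if and only if this diagram is of type $A$.
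\end{MainThm}

Every diagram of type $ADE$ arises in this way. Type $A$ gives the star quivers of \cite[Theorem~C]{BFMS23}, up to mutation. In types $D$ and $E$ the algebra $\Up$ is singular although it has full rank, so these examples are not locally acyclic.

Let us point out the limits of these results. We do not classify the singularities that fail to be complete intersections, and we do not prove $\cM=\cU$ in general. The characteristic matters, as the surface of type $G_2$ is singular in characteristic three \cite{BFMS23}. Finally, the statements do not extend to all upper cluster algebras. For the Markov quiver, which has no reddening sequence, $\Spec(\cU)$ is the hypersurface $x_1x_2x_3w=x_1^2+x_2^2+x_3^2$ \cite{MM15}, and this is singular in codimension two.

Since no equations are available, we follow divisorial valuations along a reddening sequence. Valuations of log discrepancy zero are the tropical points, as in \cite{GHK15,GHKK18}. Our main tool is an analysis of those of log discrepancy one. If such a valuation has a center outside the initial torus, then the two terms of some exchange relation cancel to leading order. In that seed, the symplectic form determines the valuation up to one parameter and a grading. This shows that $X$ is terminal, and a theorem of Beauville then gives the equivalence of (a) and (b). The coefficients form a moment map on $X$, which leads to (c).

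Section~\ref{sec:basics} collects the background on cluster algebras, and Section~\ref{sec:val} contains the study of valuations. We treat principal coefficients in Section~\ref{sec:prin}. Theorem~\ref{Thm:A}, Corollary~\ref{Cor:B}, and Theorem~\ref{Thm:C} are proved in Section~\ref{sec:coeff}. Section~\ref{sec:tri} is devoted to Theorem~\ref{Thm:D} and to the sharpness in Theorem~\ref{Thm:C}(2).

\section{Cluster algebra basics}\label{sec:basics}

We refer to \cite{BFZ05,FZ07} for the general theory. Consider the seeds obtained by mutation from $B$ with principal coefficients $y_1,\dots,y_n$. When a seed $s$ is fixed, we write $x_1,\dots,x_n$ for its cluster and $b_1,\dots,b_n\in\ZZ^n$ for the columns of its principal part. These columns are non-zero in every seed. The exchange relation in direction $k$ reads
\[
x_kx_k'=m_k^++m_k^-,\qquad \hy_k:=m_k^+/m_k^-=y^{c_k}x^{b_k}.
\]
Here $m_k^\pm$ are monomials not involving $x_k$. The $c$-vector $c_k$ is either non-negative or non-positive \cite{GHKK18}.

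Let $\TT_s:=\Spec\CC[x^{\pm1},y^{\pm1}]$ be the torus of $s$. By definition $\Up=\bigcap_s\cO(\TT_s)$. By \cite[Corollary~1.9]{BFZ05}, every seed $s$ satisfies
\begin{equation}\label{eq:bound}
\Up=\cO(\TT_s)\cap\bigcap_{k=1}^n\cO(\TT_{\mu_k(s)}).
\end{equation}
In the initial seed, each cluster variable has the form $x^gF(\hy_1,\dots,\hy_n)$, where $g$ is its $g$-vector and $F$ is a polynomial with constant term $1$ \cite{FZ07,GHKK18}.

\begin{defi}
A sequence of mutations starting at the initial seed is \emph{reddening} if all $c$-vectors of its last seed are non-positive. Equivalently, by \cite{NZ12}, its last cluster can be ordered as $x_1^*,\dots,x_n^*$ so that
\begin{equation}\label{eq:red}
x_i^*=x_i^{-1}F_i(\hy_1,\dots,\hy_n),\qquad F_i(0)=1,
\end{equation}
in terms of the initial seed.
\end{defi}

We fix one reddening sequence. Its existence implies that the $g$-vectors lie in no half-space, both for $B$ and for the Langlands dual matrix. Hence we can use the following result.

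\begin{Thm}[{\cite[Theorem~0.12 and Proposition~0.14]{GHKK18}}]
If $B$ has a reddening sequence, then $\Up$ is a finitely generated $\CC$-algebra.
\end{Thm}

So $X$ is a normal affine variety of dimension $2n$, and $\TT_s$ is the open subset on which no variable of $s$ vanishes.

\begin{lemma}\label{L:charts}
Let $s$ be a seed.
\begin{enumerate}
\item The union of $\TT_s$ and the $n$ adjacent tori has a complement of codimension at least two in $X$.
\item No two variables of $s$ vanish on a common divisor of $X$.
\item $X$ is smooth at every point at which at most two variables of $s$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing a divisor from a normal affine variety enlarges its ring of functions. So (1) follows from \eqref{eq:bound}. On the union in (1) no two variables of $s$ vanish simultaneously, which gives (2).

For (3), invert all variables that do not vanish at the point. By \eqref{eq:bound} we obtain the upper cluster algebra of a seed with at most two mutable variables. This seed is acyclic of full rank, so the algebra is defined by the exchange relations \cite{BFZ05}. If $x_1$ and $x_2$ both vanish at the point, then $b_{12}=0$, since otherwise exactly one of $m_1^\pm$ would vanish. Hence the relations have the form $x_kx_k'=m_k^-(1+\hy_k)$, where the $\hy_k$ are independent characters of the torus of inverted variables. Now the Jacobian criterion applies.
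\end{proof}

\subsection{Gradings and the symplectic form}

Put $G:=\Spec\CC[y^{\pm1}]$ and let $X_t$ be the fiber of $y\colon X\to G$ over a closed point $t$. The torus $T:=(\CC^*)^n$ acts on $X$, with weight $e_i$ on the initial variable $x_i$ and weight $-b_j$ on $y_j$. Each cluster variable is homogeneous, and its weight is its $g$-vector.

Let $T_0\subseteq T$ be the subgroup fixing all $y_j$. It acts on each $X_t$ and contains the stabilizer of every point of $X$. A \emph{grading} is a rational cocharacter of $T_0$. In any seed, recording the degrees of the variables identifies the gradings with the vectors $\gamma\in\QQ^n$ that are orthogonal to all $b_j$.

In the initial seed, define
\[
\omega:=\sum_k d_k^{-1}\dlog x_k\wedge\dlog y_k+\frac12\sum_{i,k}d_k^{-1}b_{ik}\dlog x_k\wedge\dlog x_i .
\]
This is the usual $2$-form of cluster theory \cite{GSV05,FG09}. On every torus $\TT_s$ it is non-degenerate, has constant coefficients in logarithmic coordinates, and satisfies
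\begin{equation}\label{eq:ham}
\iota_{e_k}\omega=d_k^{-1}\dlog\hy_k .
\end{equation}
Here and below we identify cocharacters with invariant vector fields, so that $e_k=x_k\,\partial/\partial x_k$. By \eqref{eq:ham}, the restriction of $\omega$ to $\TT_s\cap X_t$ has the gradings as its rational kernel.

By Lemma~\ref{L:charts}(1), $\omega$ extends to a symplectic form on the smooth locus of $X$. The $i$-th factor of $T$ acts by the vector field $\tau_i=x_i\,\partial/\partial x_i-\sum_jb_{ij}y_j\,\partial/\partial y_j$, and a direct computation gives
\begin{equation}\label{eq:moment}
\iota_{\tau_i}\omega=d_i^{-1}\dlog y_i .
\end{equation}
In other words, $y$ is a multiplicative moment map for $T$.

\section{Valuations and mutations}\label{sec:val}

In this section $K$ denotes either the field $\CC(x,y)$, or the field $\CC(x)$ with the coefficients specialized to $t\in G$. In both cases each seed gives a torus with function field $K$. The invariant volume forms $\bigwedge\dlog$ of these tori agree up to sign, and we denote them by $\Omega$. For a divisorial valuation $v=\ord_E$ of $K$ we set
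\[
a(v):=1+\ord_E(\Omega).
\]
All valuations below are $\QQ$-valued and satisfy $v(y_j)=0$ for all $j$.

Let $f_1,\dots,f_N$ be algebraically independent generators of $K$. A valuation is \emph{monomial} in $f_1,\dots,f_N$ if its value on a polynomial in the $f_i$ is the minimum of its values on the terms. We recall a standard fact, compare \cite[Section~1]{GHK15}.

\begin{lemma}\label{L:toric}
A divisorial valuation $v=\ord_E$ satisfies $1+\ord_E(\dlog f_1\wedge\dots\wedge\dlog f_N)\geq0$, with equality if and only if $v$ is monomial in $f_1,\dots,f_N$.
\end{lemma}

\begin{proof}
If all $v(f_i)$ vanish, the form is regular along $E$. Otherwise, consider the smooth toric variety whose fan is the ray through $(v(f_i))_i$. The center of $v$ lies in its smooth boundary divisor $D$. The number in question is the log discrepancy of $v$ for this pair, which is positive unless $v=\ord_D$.
\end{proof}

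\begin{defi}
The mutation of a seed in direction $k$ is \emph{$v$-special} if $v(1+\hy_k)>0$.
\end{defi}

The condition implies $v(\hy_k)=0$, and it is symmetric in the two seeds involved. A mutation which is not $v$-special satisfies the tropical exchange relation
\begin{equation}\label{eq:trop}
v(x_k)+v(x_k')=\min\{v(m_k^+),v(m_k^-)\}.
\end{equation}
If $a(v)=0$, then $v$ is monomial in every seed by Lemma~\ref{L:toric}, so no mutation is $v$-special.

For a seed $s$ and $w\in\QQ^n$, let $\nu_{s,w}$ be the monomial valuation of $\CC(x,y)$ with weights $w$ on the cluster of $s$ and weight zero on the $y_j$. It is either trivial or a multiple of a valuation with $a=0$. Therefore it satisfies \eqref{eq:trop} for all mutations.

\begin{lemma}\label{L:trop}
\begin{enumerate}
\item Let $v$ be a valuation of $K$ which is non-negative on all cluster variables. If no mutation of the reddening sequence is $v$-special, then $v$ vanishes on the initial cluster.
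\item For $\beta\in\QQ$, the valuation $\nu_{s,\beta e_k}$ is positive on at most one variable of any given cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s$ be the initial seed and $w=(v(x_i))_i$. By \eqref{eq:trop}, the valuations $v$ and $\nu_{s,w}$ take the same values on the cluster variables along the sequence. By \eqref{eq:red}, the monomial $x_i^{-1}$ occurs in $x_i^*\in\CC[x^{\pm1},y]$. Hence $0\leq v(x_i^*)\leq-v(x_i)\leq0$.

(2) Since $\nu_{s,\beta e_k}=\nu_{\mu_k(s),-\beta e_k}$, we may assume $\beta\geq0$. An element of $\Up$ with positive value then involves only positive powers of $x_k$ in the seed $s$. So it vanishes on the divisor $\{x_k=0\}$ of $\TT_{\mu_k(s)}$, and Lemma~\ref{L:charts}(2) applies.
\end{proof}

Now let $v=\ord_E$ satisfy $a(v)=1$, and suppose that the mutation of $s$ in direction $k$ is $v$-special. Write $\hy_k$ as a constant times a positive power of a primitive character $z$. Complete $z$ to a basis $z,z_2,\dots,z_N$ of the characters of the torus of $s$. As a polynomial in $z$, the binomial $1+\hy_k$ has simple roots, and one of them, say $\zeta$, satisfies $v(z-\zeta)>0$.

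For a rational cocharacter $w$ with $\langle w,z\rangle=0$, let $v_w$ be the valuation which is monomial in $z-\zeta,z_2,\dots,z_N$ with
\[
v_w(z-\zeta)=1,\qquad v_w(z_i)=\langle w,z_i\rangle .
\]
Note that $v_w(x_j)=w_j$ for the variables of $s$.

\begin{prop}\label{P:special}
In this situation the following hold.
\begin{enumerate}
\item $v=v_{w_0}$ for some cocharacter $w_0$.
\item If $\omega$ is regular along $E$, then $w_0\in\QQ e_k+\ker\omega$.
\item Let $f\neq0$ be a Laurent polynomial in both $s$ and $\mu_k(s)$. Then $w\mapsto v_w(f)$ is concave, and it is non-negative at $w=0$ and at $w=e_k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $\dlog(z-\zeta)\wedge\dlog z_2\wedge\dots\wedge\dlog z_N=\pm\frac{z}{z-\zeta}\,\Omega$. So Lemma~\ref{L:toric} gives $a(v)-v(z-\zeta)\geq0$. Since $a(v)=1$, equality holds, and $v$ is monomial in $z-\zeta,z_2,\dots,z_N$.

(2) Write $\omega=\dlog z\wedge\eta+\omega'$, where $\eta$ and $\omega'$ have constant coefficients in $\dlog z_2,\dots,\dlog z_N$. By (1), we may take for $E$ a toric divisor for the coordinates $z-\zeta,z_2,\dots,z_N$. The form
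\[
\dlog z\wedge\eta=\frac{z-\zeta}{z}\,\dlog(z-\zeta)\wedge\eta
\]
is a logarithmic form times a function vanishing on $E$, so it is regular along $E$. Hence $\omega'$ is regular along $E$, and its residue $\iota_{w_0}\omega'$ is zero. Thus $\iota_{w_0}\omega$ is a rational multiple of $\dlog z$. By \eqref{eq:ham}, the form $\iota_{e_k}\omega$ is a non-zero rational multiple of $\dlog z$, and the claim follows.

(3) Expand $f$, multiplied by a power of $z$, in the coordinates $z-\zeta,z_2,\dots,z_N$. This shows that $v_w(f)$ is a minimum of affine functions of $w$, and that $v_0(f)\geq0$. Next, $z$ is also a character of the torus of $\mu_k(s)$. Let $v'$ be the order along the divisor $\{z=\zeta\}$ of that torus. Then $a(v')=1$ and $v'(z-\zeta)=v'(x_k)=1$, while $v'(x_j)=0$ for $j\neq k$. By (1) we get $v'=v_{e_k}$, and so $v_{e_k}(f)\geq0$.
\end{proof}

\section{Singularities of cluster algebras with principal coefficients}\label{sec:prin}

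A normal variety has \emph{symplectic singularities} if its smooth locus carries a symplectic form which extends to a regular form on every resolution \cite{Bea00}. We use three results on this notion.
\begin{enumerate}
\item[(S1)] A variety with rational Gorenstein singularities and a symplectic form on its smooth locus has symplectic singularities \cite[Theorem~6]{Nam01}.
\item[(S2)] A variety with symplectic singularities is stratified by its iterated singular loci. The strata are Poisson subvarieties, and the induced Poisson structures are symplectic \cite{Kal06}.
\item[(S3)] If a variety with symplectic singularities is a local complete intersection and is not smooth, then its singular locus has codimension at most three \cite[Proposition~1.4]{Bea00}.
\end{enumerate}

\begin{Thm}\label{T:prin}
The variety $X$ has terminal Gorenstein symplectic singularities. Its singular locus has codimension at least four, and $X$ is smooth wherever it is a local complete intersection.
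\end{Thm}

\begin{proof}
By Lemma~\ref{L:charts}(1), the form $\Omega$ generates the canonical sheaf of $X$. So if $v$ is a divisorial valuation with a center on $X$, then $a(v)$ is its log discrepancy.

Suppose $a(v)=0$. Then $v$ is monomial in the initial seed, and all its weights vanish by Lemma~\ref{L:trop}(1). This is absurd, so $X$ is canonical. Canonical singularities are rational \cite[Theorem~5.22]{KM98}. Hence $X$ is Gorenstein, and it has symplectic singularities by (S1).

Suppose $a(v)=1$. If no mutation of the reddening sequence is $v$-special, then the center of $v$ meets the initial torus by Lemma~\ref{L:trop}(1). Otherwise, we apply Proposition~\ref{P:special} to a special mutation. The form $\omega$ is regular along $v$ and non-degenerate on the torus, so $w_0\in\QQ e_k$. This means that no variable of that seed other than $x_k$ vanishes on the center of $v$.

In both cases the center meets the smooth locus, by Lemma~\ref{L:charts}(3). An exceptional divisor over a smooth variety has log discrepancy at least two, so $v$ is not exceptional. Thus $X$ is terminal.

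Terminal varieties are regular in codimension two, and the strata in (S2) have even dimension. So $\Sing(X)$ has codimension at least four. The last assertion follows by applying (S3) to the open set on which $X$ is a local complete intersection.
\end{proof}

\section{Singularities of cluster algebras with arbitrary coefficients}\label{sec:coeff}

\subsection{Specialization of coefficients}

\begin{prop}\label{P:fibers}
The map $y\colon X\to G$ is flat. Each fiber $X_t$ is a normal irreducible Gorenstein variety of dimension $n$, whose canonical sheaf is generated by $\Omega$.
\end{prop}

\begin{proof}
Put $h_i:=y_i-t_i$. Let $W$ be an irreducible component of $X_t$, of codimension $c\leq n$ in $X$. We first show that $W$ meets the initial torus.

On the normalized blowup of $(h_1,\dots,h_n)$, choose a prime divisor $E$ mapping onto $W$, and set $v:=\ord_E$. This blowup is finite over $X\times\PP^{n-1}$. After renumbering the $h_i$, we may therefore assume that $v(h_1)$ is minimal and that $h_2/h_1,\dots,h_c/h_1$ restrict to a transcendence basis of $\CC(E)$ over $\CC(W)$. Choose $f_1,\dots,f_{2n-c}\in\Up$ which restrict to a transcendence basis of $\CC(W)$, and consider
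\[
\eta:=\bigwedge_{i=1}^c dh_i\wedge\bigwedge_j df_j
= h_1^c\,\dlog h_1\wedge\bigwedge_{i=2}^c d(h_i/h_1)\wedge\bigwedge_j df_j .
\]
The right hand side shows that $1+\ord_E(\eta)=c\,v(h_1)$. The left hand side shows that $\eta\in\Up\cdot\Omega$. Hence
\[
a(v)\leq c\,v(h_1)\leq v(h_1)+\dots+v(h_n).
\]
By Lemma~\ref{L:toric}, $v$ is monomial in $x_1,\dots,x_n,h_1,\dots,h_n$, for the cluster of every seed. The monomials $m_k^\pm$ have different exponents in $x$, because $b_k\neq0$. So no mutation is $v$-special, and $W$ meets the initial torus by Lemma~\ref{L:trop}(1).

It follows that $X_t$ is irreducible of dimension $n$ and generically reduced. Since $X$ is Gorenstein, $y$ is flat and $X_t$ is Gorenstein and reduced. By adjunction, the dualizing sheaf of $X_t$ is generated by the volume form $\Omega$ of its tori.

Suppose that $X_t$ is not normal. Then it is singular in codimension one. The canonical sheaf of the normalization is the conductor times $\Omega$, so $\Omega$ has a pole along a divisor of the normalization. The valuation of this divisor has $a=0$ and is non-negative on all cluster variables. By Lemma~\ref{L:trop}(1) it is a monomial valuation with zero weights, which is absurd.
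\end{proof}

Let $S$ be the torus of frozen variables of $\tB$, and define $\pi\colon S\to G$ by $y_j=\prod_{i>n}x_i^{b_{ij}}$. By definition,
\[
\cM=\Up\otimes_{\cO(G)}\cO(S),\qquad Y=X\times_GS .
\]
The arguments below remain valid if $\pi$ is composed with a translation of $G$. In particular, they apply to every fiber $X_t$.

\begin{corollary}\label{C:Y}
The scheme $Y$ is a normal irreducible Gorenstein variety, and $\cA\subseteq\cM\subseteq\cU$. If $\tB$ has full rank, then $\cM=\cU$ and the action map $Y\times T\to X$ is smooth.
\end{corollary}

\begin{proof}
The first claim holds because $Y\to S$ is flat with fibers of the form $X_t$. Since $\cM$ is a domain, it embeds in its localization at each cluster, so $\cM\subseteq\cU$. By \cite[Theorem~3.7]{FZ07}, the cluster variables of $\tB$ are specializations of the principal ones, up to frozen monomials. Hence $\cA\subseteq\cM$.

If $\tB$ has full rank, then the map $S\times T\to G$, $(\sigma,\tau)\mapsto\tau\cdot\pi(\sigma)$, is smooth. Its base change along $y$ is $Y\times T\to X$. Therefore Lemma~\ref{L:charts}(1) holds for $Y$ as well, and normality gives $\cU\subseteq\cM$.
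\end{proof}

\subsection{Complete intersections}

The next lemma is a holomorphic version of the normal form for moment maps \cite{GS84}.

\begin{lemma}\label{L:normal}
Let a torus $T'$ act faithfully and symplectically on a smooth connected symplectic variety. Let $o$ be a point with stabilizer $\Gamma$, and let $H$ be the identity component of $\Gamma$. Let $\mu$ be the germ of a moment map with $\mu(o)=0$. Then
\[
(\mu^{-1}(0),o)\cong(\CC^\ell\times Z(\alpha),0),
\]
where $\pm\alpha_j$ are the non-zero weights of $H$ on the tangent space at $o$. The isomorphism is equivariant for the maximal compact subgroup of $\Gamma$. Here $\Gamma$ acts diagonally and fixes each $p_jq_j$, and $H$ acts trivially on $\CC^\ell$.
\end{lemma}

\begin{proof}
By the equivariant Darboux theorem we may pass to the tangent space $V$, with a linear action and a constant form. Write $V=V^H\oplus V'$, and choose Darboux coordinates $p_j,q_j$ on $V'$ which are eigenvectors of $\Gamma$. Their $H$-weights $\pm\alpha_j$ span, as the action is faithful. Up to sign, the $H$-component of $\mu$ is $\sum_jp_jq_j\alpha_j$.

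Consider the components of $\mu$ for a basis of a complement of $\Lie H$ in $\Lie T'$. They are $\Gamma$-invariant. Their differentials at $o$ are independent, because the corresponding vector fields are, and they vanish on $V'$. So we can use these components in place of some of the coordinates on $V^H$. This does not change the $p_j,q_j$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
Let $t\in G$ be the image of $o$. The fiber $X_t$ is cut out locally by a regular sequence, both in $X$ and in $Y$. So $Y$ is a local complete intersection at $o$ if and only if $X$ is one at the image of $o$. By Theorem~\ref{T:prin}, (a) and (b) are equivalent. Clearly (c) implies (a).

Assume (b). Locally, $Y$ is a cylinder over $y^{-1}(\pi(S))$. Let $C$ be the frozen part of $\tB$. Near $t$, the subvariety $\pi(S)$ is defined by the equations
\[
\sum_j\theta_j\log(y_j/t_j)=0,\qquad\theta\in\ker C .
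\]
By \eqref{eq:moment}, these functions form the moment map of the subtorus $T'\subseteq T$ whose Lie algebra consists of the vectors $(d_j\theta_j)_j$ with $C\theta=0$. Stabilizers lie in $T_0$, and $\Lie T_0$ consists of the vectors $(d_j\theta_j)_j$ with $B\theta=0$. Hence the stabilizers in $T'$ and in $T(\tB)$ have the same identity component.

Lemma~\ref{L:normal} now shows that $(Y,o)$ is a cylinder over $Z(\alpha)$, with the stated weights. If some $\alpha_j$ were not in the span of the others, then $Z(\alpha)$ would have the factor $\{p_jq_j=0\}$. This contradicts the normality of $Y$, so $\alpha$ is admissible. The embedding codimension of $Z(\alpha)$ at the origin is $r$. For $r=1$, rescaling the $p_j$ gives the statement on hypersurfaces.

It remains to realize a non-empty admissible list $\alpha$. Let $\Lambda\subseteq\QQ^N$ be the space of linear relations among the $\alpha_j$, of dimension $u=N-r$. Then $Z(\alpha)$ is defined by $(p_jq_j)_j\in\Lambda\otimes\CC$. By admissibility, $\Lambda$ contains a vector without zero entries. After rescaling the $p_j$ we may assume that it is $(1,\dots,1)$. Complete it to a basis of $\Lambda$ consisting of non-negative integer vectors. Let $\lambda_j\in\ZZ^u_{\geq0}$ be the vector of the $j$-th entries of this basis.

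Take the quiver with vertices $x_1,\dots,x_N,z_1,\dots,z_u$ and with $(\lambda_j)_i$ arrows from $z_i$ to $x_j$. It is acyclic, so $\cA=\cM=\cU$ \cite{Mul14}. After inverting the $z_i$, this algebra is defined by the relations $x_jx_j'=1+z^{\lambda_j}$ \cite{BFZ05}. Put $z=(-e^{w_1},e^{w_2},\dots,e^{w_u})$. Near $w=0$, the right hand side is a unit times $\langle\lambda_j,w\rangle$. Absorbing the unit into $x_j'$ and eliminating $w$ gives $Z(\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:B}]
Apply Lemma~\ref{L:normal} to the action of $(\CC^*)^r$ on $\CC^{2N}$. It shows that at each non-zero point, $Z(\alpha)$ is a cylinder over some $Z(\alpha')$ with $r'<r$. So the locus of maximal embedding dimension is locally $\CC^\ell\times\{0\}$, and it is smooth.

Since $Z(\alpha)$ is a cone, its blowup at the origin is a line bundle over $(Z(\alpha)\setminus\{0\})/\CC^*$. Every germ of this blowup is therefore a germ of $Z(\alpha)\setminus\{0\}$. Thus each step preserves the form of the local models and lowers the maximal value of $r$. Initially $r\leq\dim T(\tB)=n-\rank\tB$.
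\end{proof}

\subsection{Singularities in low codimension}

The strata in (S2) are $T$-stable. We subdivide them according to the identity component $H$ of the stabilizer, and call the connected components \emph{pieces}. There are finitely many pieces. Each piece $\Sigma$ is open in the $H$-fixed locus of a smooth symplectic variety, so it is smooth and symplectic.

Put $r:=\dim H$. Equation \eqref{eq:moment} can be read as an identity for the Poisson bracket of $\Up$, so it also holds on $\Sigma$. Hence $y|_\Sigma$ has constant rank $n-r$. Its image is dense in a coset of the subtorus $G_H\subseteq G$ whose Lie algebra is defined by $\sum_i\gamma_id_i^{-1}\dlog y_i=0$ for all $\gamma\in\Lie H$. Moreover, if $\Sigma\cap X_t$ is non-empty, then it has pure codimension
\[
e(\Sigma):=2n-r-\dim\Sigma
\]
in $X_t$. This number does not depend on $t$, and it is congruent to $r$ modulo two.

\begin{lemma}\label{L:codim}
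If $r\geq1$, then $e(\Sigma)\geq r+2$.
\end{lemma}

\begin{proof}
The group $H$ acts freely on the initial torus of $X_t$. So $X_t\git H$ is irreducible of dimension at most $n-r$, and the fixed locus $X_t^H$ injects into it. Choose $i$ such that $H$ acts non-trivially on the initial variable $x_i$. By \eqref{eq:red}, $x_ix_i^*$ is a non-zero invariant function, and it vanishes on $X_t^H$. Therefore $\dim X_t^H\leq n-r-1$. This gives $e(\Sigma)\geq r+1$, and the claim follows by parity.
\end{proof}

\begin{prop}\label{P:codim4}
Every piece $\Sigma\subseteq\Sing(X)$ satisfies $e(\Sigma)\geq4$.
\end{prop}

\begin{proof}
For $r=0$ this follows from Theorem~\ref{T:prin}. By Lemma~\ref{L:codim}, it remains to exclude the case $r=1$, $e(\Sigma)=3$. Assume that it occurs.

If $H'$ is a subtorus other than $H$ and $\{1\}$, then $G_{H'}$ does not contain $G_H$. So for general $t\in y(\Sigma)$ we have:
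\begin{equation}\label{eq:general}
\text{every point of $X_t$ has a stabilizer with identity component $H$ or $\{1\}$.}
\end{equation}
Fix such a $t$. Let $W\subseteq\Sing(X)$ be the closure of a component of $\Sigma\cap X_t$, so that $\dim W=n-3$. Choose a generator $\gamma$ of the cocharacters of $H$. It defines a $\ZZ$-grading $\deg$ of $R:=\cO(X_t)$.

\smallskip\noindent
\emph{Step 1. After possibly replacing $\gamma$ by $-\gamma$, there is a prime divisor $\Delta\subset X_t$ with the following property: all elements of negative degree vanish on $\Delta$, and so do all elements of degree zero that vanish on $W$.}

We view $W$ as a subvariety of $X_t\git H$. Let $\Phi$ be the reduced fiber of $X_t\to X_t\git H$ over the generic point of $W$. Then $\Phi=\Phi^+\cup\Phi^-$, where $\Phi^+$ is the zero set of the elements of negative degree and $\Phi^-$ is that of the elements of positive degree. Both are cones, with the generic point of $W$ as vertex.

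Suppose that both have dimension at most one. Then there are homogeneous elements $f^+,f^-\in R$, of positive and negative degree, such that $f^\pm$ vanishes on $\Phi^\pm$ only at the vertex. Let $V$ be a component of $\{f^+=f^-=0\}$ containing $W$. It is $H$-stable of dimension at least $n-2$, so it is not fixed pointwise by Lemma~\ref{L:codim}. Thus all non-empty fibers of $V\to X_t\git H$ have positive dimension. But $V\cap\Phi$ is a point, a contradiction.

So we may assume that $\Phi^+$ has a component of dimension at least two. Its closure $\Delta$ has dimension at least $n-1$. It differs from $X_t$, because $R$ has non-zero elements of negative degree by \eqref{eq:red}. This proves Step~1.

\smallskip
For homogeneous $f\in R$ put
\[
\varphi(f):=\ord_\Delta(f)+\lambda\deg f ,
\]
where $\lambda>0$ is a small rational number. As $R$ has finitely many homogeneous generators, we may choose $\lambda$ so that $\varphi\geq0$, and so that $\varphi(f)>0$ whenever $f$ vanishes on $W$. By Lemma~\ref{L:charts}(3) we obtain:
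\begin{equation}\label{eq:three}
\text{$\varphi$ is positive on at least three variables of every cluster.}
\end{equation}
We have $a(\ord_\Delta)=1$ by Proposition~\ref{P:fibers}. The generic point of $\Delta$ is smooth on $X_t$, hence on $X$, so $\omega$ is regular along $\Delta$.

From now on, special means $\ord_\Delta$-special. The exchange relations are homogeneous, so $\varphi$ satisfies \eqref{eq:trop} for every non-special mutation. By \eqref{eq:three} and the proof of Lemma~\ref{L:trop}(1), the reddening sequence contains a special mutation.

\smallskip\noindent
\emph{Step 2. If the mutation of $s$ in direction $k$ is special, then the vector $w$ of values of $\varphi$ on the cluster of $s$ has the form $w=\beta e_k+\rho\gamma$ with $\beta,\rho\in\QQ$.}

By Proposition~\ref{P:special} we have $\ord_\Delta=v_{w_0}$, and $w=w_0+\lambda\gamma=\beta e_k+\gamma'$ for some grading $\gamma'$. The character $z$ has degree zero for every grading. So adding a grading to the index of $v_{w}$ changes its value on a homogeneous element by the degree of that element. In particular, $v_w$ agrees with $\varphi$ on homogeneous elements, and so $v_w\geq0$ on $R$.

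For a small rational number $\varepsilon>0$ we have
\[
(1-\varepsilon)\tfrac12e_k+\varepsilon w=\beta'e_k+\varepsilon\gamma',\qquad 0<\beta'<1 .
\]
By Proposition~\ref{P:special}(3), the valuations $v_{\beta'e_k}$ and $v_{\beta'e_k+\varepsilon\gamma'}$ are non-negative on $R$, and so is $v':=v_{\beta'e_k+\varepsilon\gamma'/2}$. If $f\in R$ is $\gamma'$-homogeneous of non-zero degree, then $v'(f)$ is the mean of two distinct non-negative numbers, hence positive. So $\gamma'$ fixes the center of $v'$ pointwise. By \eqref{eq:general} we get $\gamma'\in\QQ\gamma$, as claimed.

\smallskip\noindent
\emph{Step 3. The contradiction.}

We say that a seed has \emph{sign $+$} if at least two of its variables have positive degree and at most one has negative degree. We define \emph{sign $-$} symmetrically. No seed has both signs.

Let $s$, $w$, $\beta$, $\rho$ be as in Step~2. Let $s'$ be equal to $s$, or connected to $s$ by non-special mutations. By \eqref{eq:trop}, the values of $\varphi$ on the cluster of $s'$ are those of
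\[
\nu_{s,w}=\nu_{s,\beta e_k}+\rho\deg .
\]
By Lemma~\ref{L:trop}(2), we have $\rho\deg\geq\varphi\geq 0$ on all but at most one variable of $s'$. Together with \eqref{eq:three}, this shows that $\rho\neq0$ and that $s'$ has the sign of $\rho$.

The two ends of a special mutation give the same $\rho$. Indeed, they share a variable $x_j$ with $\varphi(x_j)>0$, and $\varphi(x_j)=\rho\deg x_j$. Therefore all seeds of the reddening sequence have the same sign. But $\deg x_i^*=-\deg x_i$ by \eqref{eq:red}, so the first and the last seed have opposite signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
By Corollary~\ref{C:Y}, $Y$ is normal and Gorenstein. By \eqref{eq:moment}, a singular point of $X_t$ lies in $\Sing(X)$ or has a stabilizer of positive dimension. So $\Sing(X_t)$ has codimension at least three, by Lemma~\ref{L:codim} and Proposition~\ref{P:codim4}. The locus where $X_t$ is not a local complete intersection is $X_t\cap\Sing(X)$, which has codimension at least four. As $Y\to S$ is flat with smooth base, the same bounds hold for $Y$. This proves (1) and the bound in (2). Its sharpness is shown in Example~\ref{Ex:sharp}.

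For (3), let $o$ be a general point of the component. By (2) and Theorem~\ref{Thm:A}, the germ $(Y,o)$ has the form $\CC^\ell\times Z(\alpha)$ with $r\geq1$. The embedding dimension is constant along $\Sing(Y)$ near $o$, so this locus is $\CC^\ell\times\{0\}$. Thus $2N-r=3$. Admissibility gives $N\geq r+1$, and hence $r=1$ and $N=2$.

Part (4) follows from Theorem~\ref{T:prin} and the smooth map $Y\times T\to X$ of Corollary~\ref{C:Y}.
\end{proof}

\section{Tripartite cluster algebras}\label{sec:tri}

Let $\cK:=\cK_{n_1,n_2,n_3}$ be as in Theorem~\ref{Thm:D}, with $n=n_1+n_2+n_3$ vertices. We let $b_{ij}$ be the number of arrows $j\to i$ minus the number of arrows $i\to j$. If $c_k\geq0$, then mutation at $k$ replaces $c_k$ by $-c_k$, and it adds $c_k$ to $c_j$ once for each arrow $j\to k$.

\begin{lemma}\label{L:redK}
The quiver $\cK$ has a reddening sequence.
\end{lemma}

In type $E$, such sequences were found by Cecotti and Del Zotto \cite{CDZ13}, who also identified the Dynkin diagram as a flavor symmetry. We give a proof that can be checked by hand, using the half-plane method of \cite{ACC14}.

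\begin{proof}
The existence of a reddening sequence is invariant under mutation and passes to full subquivers \cite{Mul16}. We mutate $\cK$ at one vertex of the first class. For $n_1=1$ this gives a star, which is acyclic. For $n_1=2$ it gives the quiver $Q(n_2,n_3)$ with arrows
\[
e\to a_i\to f\to b_j\to e\qquad(1\leq i\leq n_2,\ 1\leq j\leq n_3).
\]
It suffices to treat $Q(2,n_3)$ and $Q(3,5)$. In this proof we label the vertices by their $c$-vectors.

\smallskip\noindent
\emph{The quiver $Q(2,n_3)$.}
Mutation at $a_1,a_2$ gives a quiver with a double arrow $e\Rightarrow f$ and paths $f\to g_i\to e$ through all other vertices. We take it as the initial quiver. Mutate at the vertices $g_i$, $f$, $e$, in this order. The mutated $c$-vectors are $g_i$, $f+g_i$, and $e+f+g_i$. The result is an isomorphic quiver in which the label $g_i$ is replaced by $-(e+f+g_i)$, while all other labels are as before. We do this for each $i$, and then mutate at the vertices labeled $e$ and $f$. The final labels are $-e$, $-f$, and $-g_i$.

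\smallskip\noindent
\emph{The quiver $Q(3,5)$.}
One round consists of mutating at the vertices $e$, $f$, $a_1$, $b_1$. If the vectors $e$, $f$, $a_1+f$, $b_1+e$ are non-negative, then it produces an isomorphic quiver in which $(e,f;a;b)$ is replaced by
\[
(a_1,\ b_1;\ \ a_2+f,\ a_3+f,\ -b_1-e;\ \ b_2+e,\dots,b_5+e,\ -a_1-f).
\]
Let $u:=e^{\pi\sqrt{-1}/15}$ and $\kappa:=u^2+u^{-2}>0$. Define a linear map $\chi\colon\ZZ^{10}\to\CC$ by sending the initial labels to
\[
(1,\ \kappa;\ \ u,\ u^{13},\ -u^{-1}-\kappa;\ \ \kappa u,\ u^4,\ u^{10},\ \kappa u^{13},\ -1-\kappa u^{-1}).
\]
These numbers have arguments in $[0,\pi)$. So a $c$-vector is non-negative if and only if its image has its argument in $[0,\pi)$.

Using $u^{15}=-1$ and $1+u^{10}=u^5$, one checks that the substitution above multiplies all ten numbers by $u$. In round $j=0,\dots,14$, the four mutated vectors therefore have the images
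\[
u^j,\quad u^j\kappa,\quad u^j(u+\kappa),\quad u^j(\kappa u+1),
\]
so they are indeed non-negative. After fifteen rounds all images have changed sign, and all $c$-vectors are non-positive.
\end{proof}

Next we compute the quotient, using the description of cluster varieties by blowups from \cite[Section~5]{GHK15}.

\begin{lemma}\label{L:surface}
For $\cK$ with trivial coefficients, the surface $Y\git T_0$ is as described in Theorem~\ref{Thm:D}.
\end{lemma}

\begin{proof}
Let $\xi_i$ be the product of the initial variables in class $i$. For $k$ in class $i$ we have $\hy_k=y_k\xi_{i+1}/\xi_{i-1}$. So the $T_0$-invariant Laurent polynomials are the regular functions on $(\PP^2\setminus\{\xi_1\xi_2\xi_3=0\})\times G$.

By \eqref{eq:bound}, such a function lies in $\Up$ if and only if, for each $k$, it is regular along the divisor $\{x_k=0\}$ of the $k$-th adjacent torus. As in the proof of Proposition~\ref{P:special}(3), the valuation of this divisor is monomial, with weight one on $x_k$ and on $1+\hy_k$. On invariant functions it is therefore the order along the exceptional divisor of the blowup of the section
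\[
\sigma_k:=\{\xi_i=\xi_{i-1}+y_k\xi_{i+1}=0\}\subset\PP^2\times G .
\]
Blow up $\sigma_1,\dots,\sigma_n$ in turn, each time lifting the section to the strict transform of its line $\{\xi_i=0\}$. We obtain a smooth projective family of surfaces $\cP\to G$. Let $D_i$ be the strict transform of $\{\xi_i=0\}$, and let $\cP^\circ$ be the complement of $D_1\cup D_2\cup D_3$. Then $\Up^{T_0}=\cO(\cP^\circ)$.

On each fiber we have $D_i^2=1-n_i$ and $D_i\cdot D_j=1$ for $i\neq j$, and $D_1+D_2+D_3$ is anticanonical. The divisor $L:=n_2n_3D_1+n_1n_3D_2+n_1n_2D_3$ satisfies
\[
L\cdot D_i=n_1n_2n_3\Big(\frac1{n_1}+\frac1{n_2}+\frac1{n_3}-1\Big)>0 .
\]
So $L$ is nef and big on each fiber, and so is $jL+D_1+D_2+D_3$ for $j\gg0$. By Kawamata--Viehweg vanishing, the sections of $jL$ commute with base change for $j\gg0$. We take the union over $j$ and use that $T_0$ is linearly reductive. This gives $\cM^{T_0}=\cO(\cP_1^\circ)$, where $\cP^\circ_1$ is the fiber over $1\in G$.

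By the basepoint-free theorem, $Y\git T_0$ is thus obtained from $\cP_1^\circ$ by contracting its complete curves. Their classes are linearly independent and orthogonal to $D_1,D_2,D_3$, so there are at most $n-2$ of them.

Over $1\in G$ we blow up $n_i$ infinitely near points on the line $\{\xi_i=0\}$. The first $n_i-1$ exceptional curves form a chain of $(-2)$-curves in $\cP_1^\circ$. The strict transform of $\{\xi_1+\xi_2+\xi_3=0\}$ is another $(-2)$-curve in $\cP_1^\circ$, and it meets the first curve of each chain. These $n-2$ curves form the required diagram.
\end{proof}

\begin{lemma}\label{L:abelian}
Let $B$ be any matrix of rank two satisfying our standing assumptions. If $X_t$ is a local complete intersection, then $X_t\git T_0$ has no rational double point of type $D$ or $E$.
\end{lemma}

\begin{proof}
Let $o\in X_t$ have a closed $T_0$-orbit, and let $\Gamma$ be its stabilizer. By Theorem~\ref{Thm:A} and Lemma~\ref{L:normal}, the germ $(X_t,o)$ is equivariantly isomorphic to $\CC^\ell\times Z(\alpha)$. The orbit of $o$ has dimension $n-2-r$ and lies in $\CC^\ell\times\{0\}$. Since $n=\ell+2N-r$, we obtain $N\leq r+1$.

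By admissibility, $Z(\alpha)$ is either a point or, after rescaling, the toric variety $p_1q_1=\dots=p_Nq_N$. The group $\Gamma$ acts on $\CC^\ell\times Z(\alpha)$ through the dense torus. So the germ of $X_t\git\Gamma$ at $o$ is toric, and the local fundamental group of its smooth locus is abelian.

By Luna's slice theorem, this germ is a cylinder over the germ of $X_t\git T_0$ at the image of $o$. The local fundamental groups of the rational double points of types $D$ and $E$ are not abelian, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:D}]
The first assertions are Lemmas~\ref{L:redK} and~\ref{L:surface}. The diagram has type $A$ if and only if $n_1=1$. In this case $\cK$ is mutation-equivalent to a star, so $\cM=\cA$ is a complete intersection \cite{BFZ05,Mul14}. Otherwise, Lemma~\ref{L:abelian} shows that $Y$ is not a local complete intersection.
\end{proof}

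\begin{example}\label{Ex:sharp}
Folding two classes of $\cK_{2,2,2}$ gives the matrix
\[
B=\begin{pmatrix}0&0&-1&1\\0&0&-1&1\\2&2&0&-2\\-2&-2&2&0\end{pmatrix}
\]
of rank two. Mutation in the directions $2,3,4,1,2,3,4,1$ turns the $c$-vectors into $-e_1,\dots,-e_4$, so this sequence is reddening.

The proof of Lemma~\ref{L:surface} applies with $\xi_1=x_1x_2$, $\xi_2=x_3^2$, and $\xi_3=x_4^2$, after one change. For $k=3,4$ the relevant valuation has weights $(2,1)$ on a local equation of $\{\xi_i=0\}$ and on $1+\hy_k$. So we blow up each of $\sigma_3$ and $\sigma_4$ twice. The intermediate divisor has weights $(1,1)$, the mean of $(2,1)$ and $(0,1)$. By concavity it imposes no further condition on regular functions.

For trivial coefficients we obtain the same surface as for $\cK_{2,2,2}$, with a point of type $D_4$. By Lemma~\ref{L:abelian}, the fourfold $Y$ is not a local complete intersection. Hence the bound in Theorem~\ref{Thm:C}(2) is attained.
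\end{example}

\end{document}
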